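\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{lmodern}
\usepackage{mathtools,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}

\newcommand{\cp}{\chi_c^\star}
\newcommand{\E}{\mathbb E}
\newcommand{\abs}[1]{\left|#1\right|}

\title{Correspondence packing in unbalanced complete bipartite graphs\\ and a joint inverse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The correspondence packing number $\cp$ of a graph is the least list size for which every correspondence-cover splits into disjoint colourings. Cambie and H\"am\"al\"ainen proved that it takes every positive value except $3$, by showing that the graphs $K_{d,t}$ attain $2d-1$ as well as $2d$.

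We prove that for $d\ge 2000$, every integer $z$ with $d+1\le z\le 2d$ is attained by a graph $K_{d,t}$ whose correspondence chromatic number $\chi_c$ is $d+1$. Hence all but finitely many pairs $(x,z)$ with $x\le z\le 2x-2$ occur as $(\chi_c,\cp)$. The threshold in $t$ for the value $z$ is $\exp(d^2g(z/d)+O(d\log^2d))$ for an explicit function $g$. This gives $\cp(K_{d,t})$ up to an additive $O(\log^2 d)$ when $t\ge e^d$. We also find its asymptotic value whenever $d\to\infty$ and $t/d\to\infty$.
\end{abstract}

\section{Introduction}

Since the work of Erd\H{o}s, Rubin and Taylor~\cite{ERT}, complete bipartite graphs have been the basic test case for list colouring and its relatives. We study them for the correspondence chromatic number $\chi_c$ of Dvo\v{r}\'ak and Postle~\cite{DP} and for the correspondence packing number $\cp$ of Cambie, Cames van Batenburg, Davies and Kang~\cite{CCDK}. The first parameter asks for one colouring. The second asks for a partition of all lists into colourings. Definitions are given in Subsection~\ref{subsec:def}.

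A graph of degeneracy $d$ satisfies $\chi_c\le d+1$ and $\chi_c\le\cp\le 2d$, and $\cp(K_{d,t})=2d$ for large $t$~\cite{CCDK}. No graph has $\cp=3$~\cite{CCDK2}. Cambie and H\"am\"al\"ainen~\cite{CH} showed that for each $d\ge3$ some $K_{d,t}$ has $\cp=2d-1$. This solved the inverse problem for $\cp$: its image is $\mathbb Z^+\setminus\{3\}$. Their argument counts Latin squares and is specific to the two largest values $2d-1$ and $2d$. Our main result covers the whole interval that the bounds above allow when $\chi_c=d+1$.

\begin{theorem}\label{thr:main}
Let $d\ge2000$. For every integer $z$ with $d+1\le z\le 2d$ there is a $t$ such that
\[\chi_c(K_{d,t})=d+1\qquad\text{and}\qquad\cp(K_{d,t})=z.\]
In particular, all but finitely many pairs of positive integers $(x,z)$ with $x\le z\le 2x-2$ belong to the image of $(\chi_c,\cp)$.
\end{theorem}

For $3\le z\le 2d$, let $T_z(d)$ be the least $t$ with $\cp(K_{d,t})\ge z$. In~\cite{CH}, $T_{2d}(d)$ is determined up to a factor $d\log((2d-1)!)$ and $T_{2d-1}(d)$ is bounded from above. That paper also asks for a proof that $\cp(K_{d,t+1})\le\cp(K_{d,t})+1$ whenever $t\ge d\ge2$. In Section~\ref{sec:gaps} we separate consecutive thresholds without computing them, which settles this question for $t\ge e^d$ and $d\ge2000$.

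\begin{theorem}\label{thr:gap}
Let $d\ge2000$. Then $T_{z+1}(d)\ge e^{d/100}\,T_z(d)$ for $d<z<2d$. Moreover, $\cp(K_{d,t+1})\le\cp(K_{d,t})+1$ for every $t\ge e^d$.
\end{theorem}

Next we locate the thresholds. Let $P(s,n)$ be the probability that a uniformly random map $[s]\to[n]$ is surjective. Mudrock~\cite{Mudrock} showed that the threshold for $\chi_c(K_{d,t})=d+1$ is $1/P(d,d)$ up to a factor $O(d\log d)$; see~\cite{KMPSSU} for recent refinements. In Section~\ref{sec:small} we show that surjections also govern packings when the lists have size at most $d$.

\begin{theorem}\label{thr:small}
If $d$ is sufficiently large, $k\le d$ and $ke^{-d/k}\ge\log^3d$, then
\[\frac1{3kP(d,k)}\le T_{k+1}(d)\le1+\frac{d\log k}{P(d,k)}.\]
\end{theorem}

For longer lists the answer is the solution of a minimisation problem in two variables. For $x\ge1$ put
\[h(x)=x-x\log x+\sup_{\lambda>0}\bigl(x\log\lambda-\log(e^\lambda-1)\bigr).\]
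On the set $D=\{(\alpha,\beta,x): 0\le\alpha\le\beta\le1,\ \alpha+\beta\ge1,\ 1\le x\le1/\beta\}$, with $0\log0=0$, define
\begin{align*}
\Psi(\alpha,\beta,x)={}&(\alpha+\beta)\log(\alpha+\beta)+\alpha\beta\bigl(2x\log x+h(x)\bigr)\\
&+\alpha(1-\beta x)\log\frac{1-\beta x}{\alpha}+\beta(1-\alpha x)\log\frac{1-\alpha x}{\beta}.
\end{align*}
For $1\le\kappa\le2$, let $g(\kappa)$ be the minimum of $\Psi$ over the points of $D$ with $\alpha+\beta=\kappa$. The next theorem is proved in Section~\ref{sec:large}.

\begin{theorem}\label{thr:large}
Uniformly for $d<z\le2d$,
\[\log T_z(d)=d^2g(z/d)+O(d\log^2d).\]
The function $g$ is continuous, $g(1)=0$, $g(2)=1+2\log2$, and $g(\kappa')-g(\kappa)\ge(\kappa'-\kappa)/100$ for $\kappa'>\kappa$.
\end{theorem}

The case $z=2d$ already follows from~\cite{CH} and the classical bounds on the number of Latin squares~\cite[Ch.~17]{vLW}, with the same error term.

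Theorem~\ref{thr:main} is deduced in Section~\ref{sec:image}. In Section~\ref{sec:value} we invert the thresholds to obtain the packing number itself.

\begin{theorem}\label{thr:value}
Let $d\to\infty$ and $t/d\to\infty$.
\begin{enumerate}
\item If $\log t=o(d)$, then $\chi_c(K_{d,t})\sim\cp(K_{d,t})\sim d/\log(d/\log t)$.
\item If $(\log t)/d\to\gamma\in(0,1]$, then $\chi_c(K_{d,t})\sim\cp(K_{d,t})\sim\kappa d$, where $\kappa\in(0,1]$ is the solution of $\kappa h(1/\kappa)=\gamma$.
\item If $\log t\ge d$, then
\[\cp(K_{d,t})=d\cdot g^{-1}\Bigl(\min\Bigl\{\frac{\log t}{d^2},\,1+2\log2\Bigr\}\Bigr)+O(\log^2d).\]
\end{enumerate}
\end{theorem}

For comparison, bipartite graphs of maximum degree $\Delta$ satisfy $\cp\le(1+o(1))\Delta/\log\Delta$~\cite{CCDK}, and Zhang~\cite{Zhang} recently proved the same bound in terms of the maximum degree of the cover. For $K_{d,t}$ with $t\ge d$, both results give $(1+o(1))t/\log t$, which exceeds the trivial bound $2d$ once $t$ is much larger than $d\log d$. Section~\ref{sec:conc} lists what remains open.

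\subsection{Definitions, preliminaries and notation}\label{subsec:def}

A \emph{$k$-fold correspondence-cover} of a graph $G$ consists of a list $L(v)$ of $k$ colours for each vertex $v$, and a matching between $L(u)$ and $L(v)$ for each edge $uv$. A \emph{colouring} picks one colour from each list so that no two picked colours are matched. A \emph{packing} is a set of $k$ pairwise disjoint colourings. The least $k$ for which every $k$-fold cover has a colouring is $\chi_c(G)$, and the least $k$ for which every $k$-fold cover has a packing is $\cp(G)$.

If every $k$-fold cover has a packing, then so does every $(k+1)$-fold cover: find one colouring, delete it, and pack the rest. Hence $\cp(G)>k$ if and only if some $k$-fold cover has no packing.

We write $[k]=\{1,\dots,k\}$. Logarithms are natural, and constants in $O(\cdot)$ are absolute. Two permutations are \emph{derangements} of each other if they differ in every position.

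Besides Hall's theorem, we use four standard tools.

\begin{itemize}
\item When balls are thrown independently into bins, the loads are negatively associated (Dubhashi and Ranjan~\cite{DR}). So if $Y$ counts the elements of a fixed set $S\subseteq[m]$ that are missed by $d$ independent uniform samples from $[m]$, then for $0\le w\le1$,
\begin{equation}\label{eq:NA}
\E w^Y\le\bigl(1-(1-w)(1-1/m)^d\bigr)^{\abs S}.
\end{equation}
In particular $\Pr(Y=0)\le\exp(-\abs S(1-1/m)^d)$. We often use $(1-1/m)^d\ge e^{-d/(m-1)}$.

\item A $j$-regular bipartite multigraph with $k$ vertices on each side has at least $j^kk!/k^k$ perfect matchings (Egorychev and Falikman; see~\cite[Ch.~12]{vLW}).

\item A square $0$-$1$ matrix with row sums $j_1,\dots,j_b$ has permanent at most $\prod_i\Gamma_{j_i}$, where $\Gamma_j=(j!)^{1/j}$ and $\Gamma_0=0$ (Br\`egman; see~\cite[Ch.~11]{vLW}).

\item In a multinomial experiment with $N$ trials and four outcomes with expected counts $e_1,\dots,e_4$, the probability of the counts $n_1,\dots,n_4$ lies between $(N+1)^{-4}e^{-J}$ and $e^{-J}$, where $J=\sum_ln_l\log(n_l/e_l)$~\cite[Ch.~11]{CT}.
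\end{itemize}

\section{On the gaps between consecutive threshold functions}\label{sec:gaps}

\subsection{Preliminary explanation}

Consider a $k$-fold cover of $K_{d,t}$ with vertex classes $\{u_1,\dots,u_d\}$ and $\{v_1,\dots,v_t\}$, and identify every list with $[k]$. Enlarging a matching cannot create a packing, so we may assume that the matching between $L(u_i)$ and $L(v_j)$ is a permutation $\sigma_{i,j}$ of $[k]$.

A packing of the small class is a tuple $X=(\pi_1,\dots,\pi_d)$ of permutations, where $\pi_i(r)$ is the colour of $u_i$ in the $r$th colouring. Following~\cite{CH}, we view $X$ as a matrix with columns $\pi_i$ and call it a \emph{packing-matrix} of order $k$. It is \emph{forbidden} if its columns have no common derangement. Thus $X$ extends to $v_j$ exactly when $(\sigma_{1,j}\pi_1,\dots,\sigma_{d,j}\pi_d)$ is not forbidden. Let $p(d,k)$ be the probability that a uniformly random packing-matrix of order $k$ is forbidden.

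Let $C_r$ be the set of colours in row $r$ of $X$. A rectangle $A\times B\subseteq[k]^2$ is \emph{blocked} if $B\subseteq C_r$ for all $r\in A$. By Hall's theorem, $X$ is forbidden if and only if some rectangle with $\abs A+\abs B=k+1$ is blocked. Both sides of a non-empty blocked rectangle have size at most $d$, and $p(d,k)>0$ precisely when $k<2d$. Inverting all columns transposes the blocked rectangles, so
\begin{equation}\label{eq:wide}
p(d,k)\le2\Pr\bigl(\text{some }A\times B\text{ with }\abs A+\abs B=k+1\text{ and }\abs A\le\abs B\text{ is blocked}\bigr).
\end{equation}

The following lemma is the counting argument of~\cite{CH,Mudrock}, stated for general $k$.

\begin{lemma}\label{lem:sandwich}
For $2\le k<2d$ we have
\[\frac1{p(d,k)}\le T_{k+1}(d)\le\frac{(2d)^3}{p(d,k)}.\]
Furthermore, $\chi_c(K_{d,t})>k$ if $k^d(1-P(d,k))^t<1$, and in particular if $tP(d,k)>d\log k$.
\end{lemma}

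\begin{proof}
Write $p=p(d,k)$. A random $X$ fails to extend to a given $v_j$ with probability $p$. So every cover has a packing if $tp<1$.

Now choose all $\sigma_{i,j}$ independently and uniformly. The expected number of $X$ that extend to every $v_j$ is $(k!)^d(1-p)^t$, which is below $1$ if $tp>d\log k!$. As $1+d\log k!\le(2d)^3$, the upper bound follows. In the same random cover, the expected number of colourings of the small class that extend to every $v_j$ is $k^d(1-P(d,k))^t$.
\end{proof}

\subsection{Deleting a row}

Let $X$ have order $k$, and fix a row $r$ and a colour $y$. Delete row $r$. Then, in each column that still contains $y$, replace $y$ by the entry that was deleted from that column. The result $X^{r,y}$ has rows $[k]\setminus\{r\}$ and colours $[k]\setminus\{y\}$, and we regard it as a packing-matrix of order $k-1$.

\begin{lemma}\label{lem:delete}
If $X$ is uniformly random, then $X^{r,y}$ is uniformly random, row $r$ of $X$ is uniform on $[k]^d$, and the two are independent. If $A\times B$ is blocked in $X$, $r\in A$ and $y\notin B$, then $(A\setminus\{r\})\times B$ is blocked in $X^{r,y}$.
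\end{lemma}

\begin{proof}
A column is recovered from its reduced form and its deleted entry, and both range over all possibilities since $k!=(k-1)!\cdot k$. Outside row $r$, only entries equal to $y$ change.
\end{proof}

A deleted row has to contain all of $B$, which is exponentially unlikely for a fixed $B$. The difficulty is that there are exponentially many candidates for $B$. We therefore replace $B$ by a set that is determined by at most four other rows. This greedy choice is in the spirit of the method of Kleitman and Winston~\cite{KW}.

\begin{proposition}\label{prop:ratio}
If $d<k<2d$, then $p(d,k)\le(2d)^6e^{-d/21}\,p(d,k-1)$.
\end{proposition}

\begin{proof}
Suppose that $A\times B$ is blocked in $X$, where $a=\abs A\le b=\abs B$ and $a+b=k+1$. Then $d/2<b\le d$ and $d-b\le a-2$. For non-empty $I\subseteq A$, put $C_I=\bigcap_{r\in I}C_r$, so that $B\subseteq C_I$ and $\abs{C_I}\le d$.

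Start with $I$ consisting of one row of $A$. As long as some $r\in A\setminus I$ has $\abs{C_I\setminus C_r}>\abs{C_I}/6$, add $r$ to $I$. There are at most three steps, because $(5/6)^4<1/2$. There are also at most $d-b\le a-2$ steps, because each step shrinks $C_I$. So in the end $\abs I\le4$, and there is a row $r\in A\setminus I$, which satisfies $\abs{C_I\setminus C_r}\le\abs{C_I}/6$.

Since $k>d$, we can pick a colour $y\notin C_I$. Let $C'$ be the set of colours common to all rows of $X^{r,y}$ indexed by $I$. Every new entry of $X^{r,y}$ comes from row $r$, so $C_I\subseteq C'\subseteq C_I\cup C_r$. With Lemma~\ref{lem:delete}, we conclude that
\begin{enumerate}
\item[(i)] $X^{r,y}$ is forbidden and $\abs{C'}>d/2$, and
\item[(ii)] row $r$ of $X$ misses at most $\abs{C'}/6$ elements of $C'$.
\end{enumerate}

Now fix a triple $(r,y,I)$ with $r\notin I$ and $1\le\abs I\le4$, and let $X$ be random. The matrix $X^{r,y}$ determines both $C'$ and the event (i), which has probability at most $p(d,k-1)$. Given $X^{r,y}$, row $r$ consists of $d$ independent uniform samples from $[k]$, and $(1-1/k)^d\ge1/e$. By Markov's inequality and~\eqref{eq:NA} with $w=1/3$, the conditional probability of (ii), when (i) holds, is at most
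\[\Bigl(3^{1/6}\Bigl(1-\frac2{3e}\Bigr)\Bigr)^{\abs{C'}}\le e^{-0.098\abs{C'}}\le e^{-d/21}.\]
There are at most $k^6/2$ triples, so~\eqref{eq:wide} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:gap}]
For $d\ge2000$ we have $d/21-d/100\ge9\log(2d)$. Hence Proposition~\ref{prop:ratio} gives
\begin{equation}\label{eq:ratio}
\frac1{p(d,z)}\ge e^{d/100}\,\frac{(2d)^3}{p(d,z-1)}\qquad\text{for }d<z<2d.
\end{equation}
By Lemma~\ref{lem:sandwich}, $T_{z+1}(d)\ge e^{d/100}T_z(d)$. Next,
\[P(d,d-1)=\binom d2\frac{(d-1)!}{(d-1)^d}\ge\frac{d-1}2\sqrt{2\pi d}\,e^{-d}>e^{-d}\,d\log d,\]
so Lemma~\ref{lem:sandwich} also shows that
\begin{equation}\label{eq:atleastd}
\cp(K_{d,t})\ge\chi_c(K_{d,t})\ge d\qquad\text{for }t\ge e^d.
\end{equation}
If $\cp(K_{d,t})=z-1\ge d$ and $\cp(K_{d,t+1})\ge z+1$, then $d<z<2d$ and $T_z(d)=T_{z+1}(d)=t+1$. This contradicts the first part.
\end{proof}

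\section{On the threshold function $T_z(d)$ for $z\le d+1$}\label{sec:small}

For $a,b\ge1$, let $q(a,b)$ be the probability that a fixed rectangle with $\abs A=a$ and $\abs B=b$ is blocked in a random packing-matrix of order $a+b-1$ with $d$ columns. We show that for short lists, the rectangles with one row or one colour dominate. Bounding $q$ one row at a time by negative association is also the approach of~\cite{CCDK,Zhang}; here we keep the contribution of the last row exact.

\begin{lemma}\label{lem:small}
We have $p(d,k)\le3kP(d,k)$ if $k=d\ge2000$, and also under the hypotheses of Theorem~\ref{thr:small}.
\end{lemma}

\begin{proof}
Let $a\le b$ and $a+b=k+1$, so that $b\ge k/2$. Clearly $q(1,b)=P(d,b)$. Applying Lemma~\ref{lem:delete} and~\eqref{eq:NA} a total of $a-1$ times gives
\[q(a,b)\le P(d,b)\prod_{m=b+1}^k\exp\bigl(-b(1-1/m)^d\bigr).\]

Let $b<m\le k$. A surjection $[d]\to[m-1]$ repeats a value. Changing the first entry with a repeated value into $m$ gives a surjection onto $[m]$, and each image has fewer than $m$ preimages. Hence
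\[P(d,m-1)\le m\Bigl(\frac m{m-1}\Bigr)^dP(d,m)\le ke^{2d/k}P(d,m).\]
There are $\binom ka\binom k{a-1}\le k^{2a-1}$ rectangles of size $a\times b$. So the expected number of blocked ones is at most $kP(d,k)\Pi_a$, where
\[\Pi_a=\prod_{m=b+1}^kk^3\exp\Bigl(\frac{2d}k-\frac k2e^{-d/(m-1)}\Bigr)\]
has $a-1$ factors. By~\eqref{eq:wide}, it suffices to prove that $\Pi_a\le3^{1-a}$.

If $k=d\ge2000$, each factor is at most $d^3\exp(2-d/(2e^2))<1/3$.

Under the hypotheses of Theorem~\ref{thr:small} we have $d/k\le\log d$, so $k^3e^{2d/k}\le d^5$. At least $\min\{a-1,k/\log d\}\ge(a-1)/\log d$ of the indices satisfy $m\ge k-k/\log d$. For these,
\[\frac d{m-1}-\frac dk=\frac dk\cdot\frac{k-m+1}{m-1}\le2+\frac{2\log d}k\le3,\]
and so $\frac k2e^{-d/(m-1)}\ge(\log^3d)/41$. Therefore $\Pi_a\le\bigl(d^5e^{-(\log^2d)/41}\bigr)^{a-1}\le3^{1-a}$ for large $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:small}]
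The lower bound follows from Lemmas~\ref{lem:sandwich} and~\ref{lem:small}. The upper bound follows from the last assertion of Lemma~\ref{lem:sandwich}, since $\cp\ge\chi_c$.
\end{proof}

\section{On the threshold function $T_z(d)$ for $z>d$}\label{sec:large}

We show that $d$ random permutations cover a rectangle about as often as the same number of independent balls would. As in the classical estimate for Latin squares~\cite[Ch.~17]{vLW}, the lower bound comes from the Egorychev--Falikman theorem and the upper bound from Br\`egman's theorem.

\subsection{Surjections}

For $x>1$, the supremum defining $h(x)$ is attained at the unique $\lambda$ with $\lambda/(1-e^{-\lambda})=x$. This $\lambda$ satisfies $x-1\le\lambda\le x$, and
\[h(x)=x-\lambda+(x-1)\log(\lambda/x),\qquad h'(x)=\log(\lambda/x).\]
So $h$ is continuous and decreases strictly from $h(1)=1$ to $0$. Also $\abs{h'(x)}\le\log(x/(x-1))$. The following is a weak form of the standard saddle point estimate; we include a proof because we need it uniformly.

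\begin{lemma}\label{lem:surj}
For $1\le n\le s$ we have $\log P(s,n)=-nh(s/n)+O(\sqrt s\log(2s))$.
\end{lemma}

\begin{proof}
For $s=n$ this is Stirling's formula. Otherwise take $\lambda$ as above for $x=s/n$. Let $Y$ be the sum of $n$ independent Poisson variables with parameter $\lambda$, each conditioned to be positive. Then $Y$ has mean $s$ and variance $s(1+\lambda-x)\le s$, and
\[\Pr(Y=m)=\frac{(\lambda n)^m\,P(m,n)}{m!\,(e^\lambda-1)^n}.\]
By Stirling's formula, $\log P(s,n)=\log\Pr(Y=s)-nh(x)+O(\log s)$.

By Chebyshev's inequality, some $m\ge n$ with $\abs{m-s}\le2\sqrt s$ has $\Pr(Y=m)\ge1/(8\sqrt s)$. We have $1\le\lambda n\le s$. For $j\ge n$ we also have $1\le P(j+1,n)/P(j,n)\le j+1$, since a surjection $[j+1]\to[n]$ has a redundant entry. Thus $\Pr(Y=j+1)/\Pr(Y=j)$ lies between $1/(j+1)$ and $s$. Moving from $m$ to $s$ gives $\log\Pr(Y=s)=O(\sqrt s\log s)$.
\end{proof}

\subsection{The probability that a rectangle is blocked}

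\begin{proposition}\label{prop:rect}
Let $1\le a\le b\le d$ and $a+b>d$. Then
\[\log q(a,b)=-d^2\min_s\Psi\Bigl(\frac ad,\frac bd,\frac s{ab}\Bigr)+O(d\log^2d),\]
where $s$ ranges over the integers with $ab\le s\le ad$.
\end{proposition}

If $a=1$, then $b=s=d$, and both $\log q(1,d)$ and $d^2\Psi(1/d,1,1)$ are $O(d)$. So assume $a\ge2$. Put $k=a+b-1$ and $n=ab$, and note that $n\ge k\ge d$.

Fix an $a\times b$ rectangle $A\times B$. It splits $[k]^2$ into the blocks $A\times B$, $A\times B^c$, $A^c\times B$ and $A^c\times B^c$. If $d$ permutations together have $s$ entries in the first block, then their numbers of entries in the four blocks are
\[(n_1,\dots,n_4)=(s,\ ad-s,\ bd-s,\ s-d).\]
For $kd$ balls thrown uniformly into $[k]^2$, the expected numbers are
\[(e_1,\dots,e_4)=\frac dk\bigl(ab,\ a(a-1),\ b(b-1),\ (a-1)(b-1)\bigr).\]
Let $J(s)=\sum_ln_l\log(n_l/e_l)$, a convex function of $s\in[d,ad]$.

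Replacing $n_4$ by $s$ changes $J(s)$ by $O(d\log d)$. Replacing $(e_l)_l$ by $\frac d{a+b}(ab,a^2,b^2,ab)$ changes it by $O(d)$, because $n_2,n_4\le ad$ and $n_3\le bd$. After both replacements, expanding the logarithms gives
\begin{equation}\label{eq:J}
J(s)+nh(s/n)=d^2\Psi(a/d,b/d,s/n)+O(d\log d).
\end{equation}

\begin{proof}[Proof of the lower bound on $q(a,b)$]
Let $M$ be a $k\times k$ matrix of non-negative integers with all row and column sums equal to $d$. View it as a $d$-regular bipartite multigraph. Removing perfect matchings one by one, we see that it has at least $(d!)^k(k!/k^k)^d$ ordered decompositions into perfect matchings. Each tuple of permutation matrices with sum $M$ corresponds to $\prod_{r,y}M_{ry}!$ of them. So $d$ random permutation matrices sum to $M$ with probability at least
\[\frac{(d!)^k}{k^{kd}\prod M_{ry}!}\ge\frac{(kd)!}{k^{2kd}\prod M_{ry}!}.\]
The right-hand side is the probability that $kd$ uniform balls in $[k]^2$ have load matrix $M$.

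Fix an integer $s\in[n,ad]$. In the ball experiment, let $\mathcal E$ be the event that the blocks receive $n_1,\dots,n_4$ balls and that $A\times B$ has no empty cell. Then
\[\Pr(\mathcal E)\ge(kd+1)^{-4}e^{-J(s)}P(s,n).\]
Let $f(\mathbf r,\mathbf c)$ be the probability that $\mathcal E$ holds and that the load matrix has row sums $\mathbf r$ and column sums $\mathbf c$. With $\mathbf d=(d,\dots,d)$, the first paragraph shows that $q(a,b)\ge f(\mathbf d,\mathbf d)$.

We claim that $f$ is maximal at $(\mathbf d,\mathbf d)$. Take two rows, both in $A$ or both outside $A$, whose coordinates in $\mathbf r$ differ by at least $2$. Condition on $\mathcal E$, on all other rows, and on the vector sum of these two rows. This fixes the column sums. The entries of the first of the two rows are now independent. Each is binomial with parameter $1/2$, conditioned to avoid its two extreme values if the cell lies in $A\times B$. These distributions are symmetric and log-concave. Hence the sum of this row is unimodal and symmetric about half the total of the two rows.

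It follows that moving one unit from the larger coordinate of $\mathbf r$ to the smaller does not decrease $f$. The same holds for two columns, both in $B$ or both outside $B$. On $\mathcal E$, the average line sum is $d$ in each of $A$, $A^c$, $B$ and $B^c$. So repeated moves lead to $(\mathbf d,\mathbf d)$, which proves the claim.

There are at most $(kd+1)^{2k}$ pairs $(\mathbf r,\mathbf c)$. By Lemma~\ref{lem:surj},
\[\log q(a,b)\ge\log\Pr(\mathcal E)-2k\log(kd+1)\ge-J(s)-nh(s/n)-O(d\log d),\]
and we conclude with~\eqref{eq:J}.
\end{proof}

For the upper bound we first consider a single random matching. Put $\ell=2+\log d$.

\begin{lemma}\label{lem:step}
Let $H\subseteq A\times B$ have $u$ cells, let $N$ be a uniformly random matching of size $m$ in $A\times B$, and let $w\ge1$. Then
\[\E w^{\abs{N\cap H}}\le\Bigl(1+\frac{(w-1)u}n+\frac{2w\ell}b\Bigr)^m.\]
\end{lemma}

\begin{proof}
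For $1\le j\le d$, the bound $j!\le e\sqrt j\,(j/e)^j$ and the inequality $e^\xi\le1+2\xi$ on $[0,1]$ give $e\Gamma_j\le j+\ell$. Also $e\Gamma_b\ge b$.

Condition on the set $I$ of rows met by $N$. Then $N$ is a uniformly random injection $\varphi\colon I\to B$. Given sets $B_r\subseteq B$ for $r\in I$, apply Br\`egman's theorem to the matrix whose rows are their indicator vectors together with $b-m$ all-one rows. As $b!=\Gamma_b^{\,b}$, we obtain
\[\Pr\bigl(\varphi(r)\in B_r\text{ for all }r\in I\bigr)\le\prod_{r\in I}\frac{\Gamma_{\abs{B_r}}}{\Gamma_b}\le\prod_{r\in I}\frac{\abs{B_r}+\ell}b.\]
Let $H_r=\{y:(r,y)\in H\}$. Summing over the choices $B_r\in\{H_r,B\setminus H_r\}$ with weights $w$ and $1$ gives
\[\E\bigl[w^{\abs{N\cap H}}\mid I\bigr]\le\prod_{r\in I}\Bigl(1+\frac{(w-1)\abs{H_r}}b+\frac{2w\ell}b\Bigr).\]
Finally, $I$ is a uniform $m$-subset of $A$. By Maclaurin's inequality, the mean of this product is at most the $m$th power of the average of the factors over $r\in A$.
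\end{proof}

\begin{proof}[Proof of the upper bound on $q(a,b)$]
Let $s_i\in[a]$ be the number of entries of $\pi_i$ in $A\times B$, and let $s=\sum_is_i$. The rectangle can be blocked only if $s\ge n$.

Throw $k$ uniform balls into $[k]^2$, and condition on $a$ of them lying in the rows $A$ and $b$ of them lying in the columns $B$. These two events are independent, and each has probability at least $1/(k+1)$. The number of balls in $A\times B$ then has the same hypergeometric distribution as $s_i$. Hence $\Pr(s_i=m)\le(k+1)^2e^{-J(dm)/d}$. By convexity of $J$, a given sequence $(s_1,\dots,s_d)$ has probability at most $(k+1)^{2d}e^{-J(s)}$.

There are at most $d^d$ sequences. In view of~\eqref{eq:J}, it remains to prove for each sequence with $s\ge n$ that
\begin{equation}\label{eq:goal}
\Pr(A\times B\text{ is blocked}\mid s_1,\dots,s_d)\le\exp\bigl(-nh(s/n)+O(d\log^2d)\bigr).
\end{equation}
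Under this conditioning, the $\pi_i$ induce independent uniform matchings of sizes $s_i$ in $A\times B$. Let $U_i$ be the number of cells not covered by the first $i$ matchings, so $U_0=n$.

Fix $\lambda\in(0,2]$ and put $\theta=\lambda n/s$. For $0\le i\le d$ define
\[\tau_i=\lambda\Bigl(\frac1d+\frac{s_{i+1}+\dots+s_d}s\Bigr),\qquad\rho_i=1-e^{-\tau_i},\qquad w_i=\frac1{\rho_i}.\]
We follow the potential $\rho_i^{U_i}$. For $i\ge1$, let
\[\delta_i=\log\frac{e^{\tau_{i-1}}-1}{e^{\tau_i}-1}=\log\frac{\rho_{i-1}}{\rho_i}+\frac{\theta s_i}n,\qquad\theta_i=\frac{n\log(\rho_{i-1}/\rho_i)}{s_i(w_i-1)}.\]
We have $\log(\rho_{i-1}/\rho_i)=\int_{\tau_i}^{\tau_{i-1}}(e^\tau-1)^{-1}\,\mathrm d\tau$, where the interval has length $\theta s_i/n$, and $w_i-1=(e^{\tau_i}-1)^{-1}$. Therefore
\begin{equation}\label{eq:theta}
\theta e^{-\delta_i}\le\theta_i\le\theta\qquad\text{and}\qquad\frac{s_i\theta_iw_i}n=\log\frac{\rho_{i-1}}{\rho_i}+\frac{s_i\theta_i}n\le\delta_i.
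\end{equation}
Condition on the first $i-1$ matchings. Apply Lemma~\ref{lem:step} to the uncovered cells with $w=w_i$, followed by the inequality $\xi\le\exp(\theta_i\xi-1-\log\theta_i)$. This gives
\begin{align*}
\E\rho_i^{U_i}&\le\rho_i^{U_{i-1}}\exp\Bigl(s_i(\theta_i-1-\log\theta_i)+\frac{s_i\theta_i(w_i-1)}nU_{i-1}+\frac{2s_i\theta_iw_i\ell}b\Bigr)\\
&\le\rho_{i-1}^{U_{i-1}}\exp\bigl(s_i(\theta-1-\log\theta)+3a\ell\delta_i\bigr),
\end{align*}
where we used the definition of $\theta_i$, \eqref{eq:theta} and $s_i\le a$.

Since $1-e^{-\tau}$ is concave and vanishes at $0$, we have $\rho_0/\rho_d\le d+1$ and $\rho_0\le(1+1/d)(1-e^{-\lambda})$. Hence $\sum_i\delta_i\le2+\log(d+1)$ and $\rho_0^n\le e^d(1-e^{-\lambda})^n$. Iterating over $i$ gives
\[\Pr(U_d=0)\le\E\rho_d^{U_d}\le(1-e^{-\lambda})^n\exp\bigl(s(\theta-1-\log\theta)+O(d\log^2d)\bigr).\]
With $x=s/n$, the logarithm of the right-hand side is
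\[-n\bigl(x-x\log x+x\log\lambda-\log(e^\lambda-1)\bigr)+O(d\log^2d).\]
As $x\le d/b\le2$, the supremum in the definition of $h(x)$ may be restricted to $\lambda\in(0,2]$. This proves~\eqref{eq:goal} and completes the proof of Proposition~\ref{prop:rect}.
\end{proof}

\subsection{Approximation of the threshold function}

\begin{proof}[Proof of Theorem~\ref{thr:large}]
Let $k=z-1$, and let $q^*$ be the maximum of $q(a,b)$ over $a\le b\le d$ with $a+b=z$. Then $q^*\le p(d,k)\le4^kq^*$, so $\log T_z(d)=-\log q^*+O(d)$ by Lemma~\ref{lem:sandwich}. By Proposition~\ref{prop:rect}, it remains to compare the minimum of $\Psi$ over the points $(a/d,b/d,s/(ab))$ with $g(z/d)$.

On $D$ we have $\beta\ge1/2$ and $x\le2$. The functions $\xi\log\xi$ and $h$ have modulus of continuity $O(\delta\log(1/\delta))$ on bounded intervals, so the same is true of $\Psi$ on $D$. Let $(\alpha,\beta,x)$ attain $g(z/d)$, and put
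\[b=\lceil\beta d\rceil,\qquad a=z-b,\qquad s=\bigl\lfloor ab\min\{x,d/b\}\bigr\rfloor.\]
Then $1\le a\le b\le d$ and $ab\le s\le ad$. The point $(a/d,b/d,s/(ab))$ is at distance $O(1/d)$ from $(\alpha,\beta,x)$. So the two minima differ by $O((\log d)/d)$, which proves the estimate for $T_z(d)$.

Similarly, a point of $D$ with $\alpha+\beta=\kappa$ is within $O(\abs{\kappa-\kappa'})$ of a point of $D$ with $\alpha'+\beta'=\kappa'$. To see this, take $\beta'$ nearest to $\beta$ in $[\kappa'/2,1]$ and $x'=\min\{x,1/\beta'\}$. Hence $g$ is continuous.

We have $g(2)=\Psi(1,1,1)=1+2\log2$. Theorem~\ref{thr:small} gives $\log T_{d+1}(d)=O(d)$, so $g(1)=0$. Finally, by Theorem~\ref{thr:gap}, $\log T_{z'}(d)-\log T_z(d)\ge(z'-z)d/100$ for $d<z<z'\le2d$. Dividing by $d^2$ and letting $d\to\infty$ with $z/d\to\kappa$ and $z'/d\to\kappa'$ gives the last assertion.
\end{proof}

A blocked rectangle with $b=d$ is a Latin rectangle, and these are the only obstructions for $z\ge2d-1$. They are not the dominant ones when $z/d$ is bounded away from $1$ and $2$. Indeed, for fixed $0<\alpha<1$ and $\delta\to0$,
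\[\Psi(\alpha+\delta,1-\delta,1)-\Psi(\alpha,1,1)=-\alpha\delta\log(1/\delta)+O(\delta)<0.\]

\section{The image of $(\chi_c,\cp)$}\label{sec:image}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
Take $t=T_{z+1}(d)-1$ if $z<2d$, and $t=T_{2d}(d)$ if $z=2d$. By Theorem~\ref{thr:gap}, $t\ge T_z(d)$, and so $\cp(K_{d,t})=z$.

In all cases $t\ge T_{d+2}(d)-1$. Lemma~\ref{lem:sandwich}, \eqref{eq:ratio} and Lemma~\ref{lem:small} give
\[T_{d+2}(d)\ge\frac1{p(d,d+1)}\ge\frac{(2d)^3}{p(d,d)}\ge\frac{2d^2}{P(d,d)}.\]
Hence $tP(d,d)>d\log d$, and $\chi_c(K_{d,t})>d$ by Lemma~\ref{lem:sandwich}. Colouring the small class first shows that $\chi_c(K_{d,t})\le d+1$.

So every pair $(x,z)$ with $x>2000$ and $x\le z\le2x-2$ is attained, and only finitely many pairs in this region have $x\le2000$.
\end{proof}

\section{The correspondence packing number of $K_{d,t}$}\label{sec:value}

\begin{proof}[Proof of Theorem~\ref{thr:value}]
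(1) Put $L=\log(d/\log t)$, so that $L\to\infty$ and $L\le\log d$. Fix $0<\varepsilon<1/2$.

First let $k=\lceil(1+\varepsilon)d/L\rceil$ and $\Lambda=ke^{-d/k}$. Then $\Lambda\ge(d/L)e^{-L/(1+\varepsilon)}$. This implies both $\Lambda\ge\log^3d$ and $\Lambda/\log t\to\infty$. By~\eqref{eq:NA}, $P(d,k)\le e^{-\Lambda/2}<1/(3kt)$ for large $d$. Theorem~\ref{thr:small} gives $\cp(K_{d,t})\le k$.

Now let $k=\lfloor(1-\varepsilon)d/L\rfloor$. We show that $\chi_c(K_{d,t})>k$ using Lemma~\ref{lem:sandwich}. If $t\le d^2$, then
\[1-P(d,k)\le ke^{-d/k}\le e^{-\varepsilon L}\log t\le d^{-\varepsilon/2}.\]
Hence $k^d(1-P(d,k))^t\le d^{\,d-\varepsilon t/2}<1$, because $t/d\to\infty$.

If $t>d^2$, take a Poisson number of uniform samples from $[k]$, with mean $d'=(1-\varepsilon/2)d$. They contain every element with probability $(1-e^{-d'/k})^k$. This is $t^{-o(1)}$, since $ke^{-d'/k}\le e^{-\varepsilon L/2}\log t$. The probability of more than $d$ samples is exponentially small in $d$, which is negligible as $\log t=o(d)$. So $P(d,k)\ge t^{-o(1)}$ and $tP(d,k)>d\log k$.

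(2) The function $\kappa h(1/\kappa)$ increases continuously and strictly from $0$ to $1$ on $(0,1]$. For fixed $\kappa'\in(0,1]$ and $k=\lfloor\kappa'd\rfloor$, Lemma~\ref{lem:surj} gives
\[-\log P(d,k)=(\kappa'h(1/\kappa')+o(1))d.\]
If $\kappa'<\kappa$, then $\chi_c(K_{d,t})>k$ by Lemma~\ref{lem:sandwich}. If $\kappa'>\kappa$, then $\cp(K_{d,t})\le k$ by Theorem~\ref{thr:small}. For $\kappa=1$, the upper bound follows instead from $T_{d+2}(d)\ge e^{d/100}T_{d+1}(d)\ge e^{(1.01-o(1))d}$.

(3) Let $\kappa=g^{-1}(\min\{(\log t)/d^2,g(2)\})$ and $d<z\le2d$. By Theorem~\ref{thr:large}, including the lower bound on the slope of $g$, there is a constant $C$ such that $T_z(d)>t$ if $z\ge\kappa d+C\log^2d$, and $T_z(d)\le t$ if $z\le\kappa d-C\log^2d$. Since $d\le\cp(K_{d,t})\le2d$ by~\eqref{eq:atleastd}, the result follows.
\end{proof}

\section{Conclusion}\label{sec:conc}

For $d\ge2000$, the packing number of $K_{d,t}$ skips no value between $d+1$ and $2d$. We have not solved the problem of Cambie and H\"am\"al\"ainen in full. Below $d$, the ratio between our estimates for consecutive thresholds is smaller than the polynomial loss in Lemma~\ref{lem:sandwich}, so a different argument is needed. We have not removed that loss, even for $z=2d$.

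\begin{problem}
Prove that $\cp(K_{d,t+1})\le\cp(K_{d,t})+1$ in the remaining cases with $t\ge d\ge2$, namely for $t<e^d$ and for $d<2000$.
\end{problem}

Theorem~\ref{thr:value} does not cover the nearly balanced case. For $d\le t=O(d)$, Lemma~\ref{lem:sandwich} and monotonicity in $t$ give
\[\frac d{2\log d}\le\chi_c(K_{d,t})\le\cp(K_{d,t})\le(1+o(1))\frac d{\log d},\]
so a factor $2$ remains there.

Finally, Theorem~\ref{thr:main} would describe the image of $(\chi_c,\cp)$ up to finitely many pairs if the following question has a positive answer. That would be a strong form of the conjecture from~\cite{CCDK} that $\cp=O(\chi_c)$, and by Theorem~\ref{thr:main} no better bound is possible.

\begin{question}
Does every graph $G$ with at least one edge satisfy $\cp(G)\le2\chi_c(G)-2$?
\end{question}

\end{document}
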